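# Beyond Player-Decomposability: A Rank Dichotomy for Zero-Sum Robust Markov Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** McMahan, Artiglio and Xie showed that robust equilibria of nominally zero-sum games are PPAD-hard to compute, and gave an algorithm for *player-decomposable* uncertainty. We show that player-decomposability is level 0 of a rank hierarchy, and we locate the complexity threshold in that hierarchy. Rank 1 with convex factors is solvable in time polynomial in $\log(1/\varepsilon)$. This covers all entrywise $\ell_p$, operator-norm and Schatten-norm balls. Rank 2 is PPAD-hard, and every fixed rank has an FPTAS. The algorithms apply to two-player concave games, whereas the earlier low-rank algorithms need bilinear payoffs.

In Markov games the transition kernel contributes to the rank, and this contribution cannot be ignored. The earlier claim that player-decomposability alone makes Markov games tractable is false unless PPAD ⊆ FP.

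## 1. Setting and previous results

### The model

Let $X=\Delta_m$ and $Y=\Delta_n$ be probability simplices. An unmarked norm is Euclidean. A *concave game* is a pair $u_1,u_2:X\times Y\to\mathbb R$ with $u_1$ concave in $x$ and $u_2$ concave in $y$. In an *$\varepsilon$-equilibrium*, neither player can gain more than $\varepsilon$ by deviating. Throughout, $0<\varepsilon\le1$.

A *zero-sum robust Markov game* [MAX] has a finite state set $S$ and horizon $H$. Each stage $(s,h)$ has the following data, from which we omit the indices $s,h$:

- a nominal reward matrix $r$;
- compact sets $\mathcal R_1,\mathcal R_2\subset\mathbb R^{m\times n}$ of perturbations of the players' rewards $r$ and $-r$;
- a compact set $\mathcal P$ of kernels $P:[m]\times[n]\to\Delta(S)$.

Transitions are *known* if $\mathcal P=\{P^\star\}$. Put $\sigma_i(x,y)=\max_{E\in\mathcal R_i}(-x^\top Ey)$ and $(Pv)_{ab}=\sum_{s'}P(s'|a,b)v(s')$. Define

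$$
\begin{aligned}
Q_1[v](x,y)&=\phantom{-}x^\top ry-\sigma_1(x,y)+\min_{P\in\mathcal P}x^\top(Pv)y,\\
Q_2[v](x,y)&=-x^\top ry-\sigma_2(x,y)+\min_{P\in\mathcal P}x^\top(Pv)y.
\end{aligned}
$$

To include the policy-dependent sets of [MAX], our algorithms allow any penalty $\sigma_i$ that is convex in player $i$'s strategy.

The robust values of a Markov profile $\pi$ satisfy $V^\pi_{i,H+1}=0$ and $V^\pi_{i,h}(s)=Q_i[V^\pi_{i,h+1}](\pi_h(s))$ [MAX, Prop. B.1]. The profile is an *$\varepsilon$-MPRNE* (Markov-perfect robust Nash equilibrium) if no player can raise her value at any stage by more than $\varepsilon$ by changing her Markov policy. A *robust matrix game* is the case $H=|S|=1$.

### What was known

**Robust games.** Robust equilibria were introduced by Aghassi and Bertsimas [AB] and by Hayashi, Yamashita and Fukushima [HYF]. The latter reformulate Euclidean uncertainty as a second-order cone complementarity problem, with no polynomial bound.

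For nominally zero-sum games, the best complexity results I know are those of [MAX]:

- Robust matrix games with interval uncertainty are PPAD-hard (their Theorem 4.1).
- Robust matrix games are tractable if the uncertainty is *player-decomposable*, that is, $\sigma_i(x,y)=\Omega_{i,1}(x)+\Omega_{i,2}(y)$, with strongly convex summands (their Lemma 4.2).
- The same is asserted for Markov games with arbitrary known transitions (their Theorem 4.3).

**Low-rank games.** The rank of a bimatrix game $(A,B)$ is $\operatorname{rank}(A+B)$. Kannan and Theobald [KT] gave an FPTAS for fixed rank, and Adsul et al. [AGMSS] solved rank 1 in polynomial time. Garg, Jiang and Mehta [GJM] extended both results to bilinear payoffs on polytopes. Pollatos and Kontogiannis [PK] measure the rank of bilinear Blotto games modulo one-player terms, as we do below.

Mehta [M] proved rank 3 PPAD-hard and left rank 2 open. The paper [AGMSS] reports a claim, due to Chen and Paparas, that rank 2 is hard. I know of no published proof.

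## 2. Results

Fix a constant $\theta\in(0,1]$; without loss of generality $1/\theta$ is an integer. For $L\ge1$, call a function $F$ *$L$-regular* if:

- $|F|\le L$ and $|F(z)-F(z')|\le L\|z-z'\|^\theta$;
- $F$ can be evaluated at rational points to $t$ bits in time polynomial in $t$ and the input length.

The $\ell_p$ norms and Shannon entropy are regular with $\theta=1/2$ and $L$ polynomial in the dimension.

**Definition.** A *rank-$k$ decomposition* of $W:X\times Y\to\mathbb R$ is an identity

$$W(x,y)=f_0(x)+g_0(y)+\sum_{j=1}^k f_j(x)g_j(y).$$

It is *convex* if $f_j$ and $g_j$ are convex for all $j\ge1$.

In all algorithmic statements the decomposition is given. The payoffs, the penalties and the functions $f_j,g_j$ are $L$-regular, and nominal rewards are bounded by $L$.

**Theorem 1.** If $-(u_1+u_2)$ has a convex rank-1 decomposition, then an $\varepsilon$-equilibrium of the concave game $(u_1,u_2)$ can be computed in time polynomial in the input size and $\log(L/\varepsilon)$.

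**Theorem 2.** If $-(u_1+u_2)$ has a rank-$k$ decomposition, $k\ge1$, not necessarily convex, then an $\varepsilon$-equilibrium can be computed in time $\operatorname{poly}(\text{input size})\cdot(2kL/\varepsilon)^{O(k)}$.

Only the *sum* of the payoffs needs low rank. Neither payoff has to be bilinear or smooth.

A stage of a robust Markov game has *(convex) uncertainty rank at most $k$* if $\sigma_1+\sigma_2$ has a (convex) rank-$k$ decomposition. Player-decomposable uncertainty has rank 0.

A kernel $P$ has *transition rank at most $\tau$* if, for every $v\in\mathbb R^S$,

$$Pv=\xi\mathbf 1^\top+\mathbf 1\zeta^\top+M\qquad\text{for some }\xi,\zeta,M\text{ with }\operatorname{rank}M\le\tau.$$

*Additive* kernels $P(\cdot|a,b)=P_1(\cdot|a)+P_2(\cdot|b)$ have rank 0. They include single-controller, switching-controller and turn-based transitions.

**Theorem 3 (dichotomy).** Consider zero-sum robust Markov games with known transitions in which every stage has convex uncertainty rank at most $k$ and transition rank at most $\tau$.

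1. If $k+\tau\le1$, an $\varepsilon$-MPRNE can be computed in time polynomial in the input size and $\log(L/\varepsilon)$.
2. For every pair with $k+\tau\ge2$, the problem is PPAD-hard when $\varepsilon$ is given in binary. This holds with interval uncertainty and $H=|S|=2$. For $k\ge2$ it holds for matrix games in which only two rows are uncertain.
3. For every fixed $k+\tau$, an $\varepsilon$-MPRNE can be computed in time polynomial in the input size, $L$ and $1/\varepsilon$. Here the decompositions need not be convex.

### Application to norm balls

Call the unit ball $\mathcal B$ of a matrix norm a *product ball* if $\max_{E\in\mathcal B}x^\top Ey=f(x)g(y)$ for norms $f,g$. The standard matrix norms have this property.

| Norm defining $\mathcal B$ | $f(x)g(y)$ | Reason |
|---|---|---|
| Entrywise $\ell_p$, with $1/p+1/q=1$ | $\lVert x\rVert_q\lVert y\rVert_q$ | Hölder duality |
| Operator norm from a norm $N$ to a norm $N'$ | $(N')^*(x)\,N(y)$ | The upper bound is attained by a rank-one $E$ |
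| Schatten (spectral, Frobenius, nuclear) | $\lVert x\rVert_2\lVert y\rVert_2$ | $xy^\top$ has one nonzero singular value |

If $f$ and $g$ are nonconstant on the simplices, the ball is not player-decomposable. Indeed, the mixed difference $(f(x)-f(x'))(g(y)-g(y'))$ is then not identically zero. For $m,n\ge2$ this applies to every Schatten ball and every entrywise $\ell_p$ ball with $p<\infty$.

**Corollary 4.** Suppose that at each stage $\mathcal R_i=\alpha_i\mathcal B$ for a product ball $\mathcal B$ with regular factors and arbitrary radii $\alpha_1,\alpha_2\ge0$. Player-decomposable penalties, such as entropy, may be added. Suppose also that each stage satisfies one of the following.

- **(a)** The kernel is known and additive.
- **(b)** $\mathcal P=\prod_{a,b}\mathcal P_{ab}$, the set $\mathcal P_{ab}\subseteq\Delta(S)$ depends only on $a$ or only on $b$, and linear functions can be minimized over it to $t$ bits in polynomial time.
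- **(c)** $\mathcal B$ is the entrywise $\ell_p$ ball, $P^\star$ is additive, and
$$\mathcal P=\Big\{P^\star+\Gamma:\ \|\Gamma\|_p\le\beta,\ \ \sum_{s'}\Gamma(s'|a,b)=0\ \ \forall a,b\Big\},$$
with $\beta$ small enough that all members are kernels.

Then an $\varepsilon$-MPRNE can be computed in time polynomial in the input size and $\log(L/\varepsilon)$. In particular, this holds for every zero-sum robust matrix game over a product ball.

If the two players use different product balls, the uncertainty rank is at most 2. So Theorem 2 gives an FPTAS for zero-sum matrix games with any of the $\ell_p/\ell_q$ penalties of [MAX, Theorem 3.3].

**Example.** The method of [MAX] replaces the robust game by a convex–concave zero-sum game with the same equilibria. This is impossible for norm balls. Take $r=\frac34\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and the entrywise $\ell_1$ unit ball. Then

$$u_1=\tfrac34(x_1-y_1)-\|x\|_\infty\|y\|_\infty,$$

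and $u_2$ is symmetric. The payoff $u_1$ is increasing in $x_1$ on $[0,\frac12]$, so equilibria have $x_1,y_1\ge\frac12$. On that region its slope in $x_1$ is $\frac34-y_1$. The equilibria are therefore exactly $(x_1,y_1)=(1,\frac12),(\frac12,1),(\frac34,\frac34)$. This set is not convex, whereas the saddle points of a convex–concave function form a convex set.

### A correction

The condition on transitions in Theorem 3 cannot be dropped, even at inverse-polynomial accuracy.

**Theorem 5.** Computing an $\varepsilon$-MPRNE is PPAD-hard for games with known transitions, $H=|S|=2$, $N$ actions per player and $\varepsilon=\Theta(N^{-1/3})$. This holds even if both players use, at every stage, one and the same player-decomposable uncertainty set with strongly convex summands.

Consequently, Theorem 4.3 and Corollary 4.4 of [MAX] are false unless PPAD ⊆ FP. Their result for matrix games is unaffected.

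## 3. Algorithms for low-rank concave games

As in [AGMSS], we replace $g(y)$ by a parameter $\lambda$ to obtain a zero-sum game. In the bilinear case that game is a linear program. Here it need not be concave in $x$, and it need not have a saddle point. We first give a certificate that requires neither property, and then two ways to find such a certificate.

### 3.1 Convex minimization

**Fact.** Let $G:\Delta_n\to[-C,C]$ be continuous and convex, and let a rational $y_0$ with $G(y_0)\le-\kappa<0$ be given. Put $K=\{G\le0\}$, and let $F:K\to[-C,C]$ be continuous and convex. Suppose we have approximate evaluation oracles for $G$ on $\Delta_n$ and for $F$ on $K$. Then we can find a rational $y\in K$ with $F(y)\le\min_KF+\gamma$. The oracle time and the output length are polynomial in $n$, the length of $y_0$, and $\log(C/(\kappa\gamma))$.

This is the Yudin–Nemirovskii theorem that weak optimization over a centered convex body reduces to weak membership [GLS, §4.3]. Apply it, in the affine hull, to

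$$\{(y,t):y\in K,\ F(y)\le t\le C+1\}.$$

This body contains $((1-\rho)y_0+\rho\Delta_n)\times[C,C+1]$ for $\rho=\kappa/(\kappa+C)$, so it is centered. By convexity, a point at depth $d$ inside $K$ has $G\le-\kappa d/(2+d)$. The weak membership test therefore needs $F$ only at points where $G<0$ has been certified. Mixing the output slightly with the center makes it exactly feasible.

Taking $G\equiv-1$ gives minimization over the whole simplex.

### 3.2 Normalization

Assume $k\ge1$, padding with zero factors if necessary. Let $c=4kL$. Divide $u_1,u_2,f_0,g_0$ by $c^2$, and divide the other factors by $c$. Put $\eta=\varepsilon/(2c^2)\le1/32$. We now need a $2\eta$-equilibrium.

Write $f=(f_1,\dots,f_k)$ and $g=(g_1,\dots,g_k)$, and set

$$U_1=u_1+g_0(y)-\eta\|x\|^2+\eta\|y\|^2,\qquad U_2=u_2+f_0(x)+\eta\|x\|^2-\eta\|y\|^2.$$

This changes the gain from any deviation by at most $\eta$. So it suffices to find an $\eta$-equilibrium of $(U_1,U_2)$.

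We have $U_1+U_2=-\langle f(x),g(y)\rangle$. For $\lambda\in[-1,1]^k$ define

$$
\Phi_\lambda(x,y)=-U_2(x,y)-\langle\lambda,f(x)\rangle=U_1(x,y)-\langle\lambda-g(y),f(x)\rangle, \tag{1}
$$

$$\varphi_\lambda(y)=\max_{x\in X}\Phi_\lambda(x,y).$$

In particular, $\Phi_{g(y)}(\cdot,y)=U_1(\cdot,y)$. The scaling, together with $\big|\|x\|^2-\|x'\|^2\big|\le2\|x-x'\|^\theta$, gives

$$
\begin{gathered}
|\Phi_\lambda|\le1,\qquad \|g(y)\|_\infty\le\tfrac14,\qquad \|g(y)-g(y')\|_\infty\le\|y-y'\|^\theta,\\
|\Phi_\lambda(x,y)-\Phi_{\lambda'}(x',y')|\le\|x-x'\|^\theta+\|y-y'\|^\theta+\|\lambda-\lambda'\|_\infty.
\end{gathered}\tag{2}
$$

Call $F$ *$\eta$-convex* if $F-\eta\|\cdot\|^2$ is convex. The functions $-U_1(\cdot,y)$ and $\Phi_\lambda(x,\cdot)$ are $\eta$-convex, the latter by the first expression in (1). Hence so is $\varphi_\lambda$.

If $z^*$ minimizes an $\eta$-convex function $F$ on a convex set, then

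$$F(z)\ge F(z^*)+\eta\|z-z^*\|^2. \tag{3}$$

Adding two instances of (3) shows that if two $\eta$-convex functions differ by at most $h$ everywhere, their minimizers are within $\sqrt{h/\eta}$.

Fix the following parameters, each of size $\eta^{O(1)}$:

$$t=\frac\eta{16}\Big(\frac\eta2\Big)^{2/\theta},\qquad\delta=t^2,\qquad\kappa=\frac\delta{16},\qquad\gamma=\eta\kappa^{2/\theta}\le\kappa.$$

Call two points of $Y$ *close* if their distance is at most $\kappa^{1/\theta}$. We will use three consequences of (2) and (3).

- **(C1)** A $\gamma$-minimizer of an $\eta$-convex function is close to its minimizer.
- **(C2)** Two $\eta$-convex functions that differ by at most $\gamma$ have close minimizers.
- **(C3)** At close points, the values of $g$ differ by at most $\kappa$ in $\ell_\infty$, and so do the values of $\Phi_\lambda(x,\cdot)$.

### 3.3 The certificate

**Lemma 6.** Suppose that

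$$\|g(y)-\lambda\|_\infty\le\delta,\qquad\varphi_\lambda(y)\le\min_Y\varphi_\lambda+\delta,\qquad U_1(x,y)\ge\max_XU_1(\cdot,y)-\delta.$$

Then $(x,y)$ is an $\eta$-equilibrium of $(U_1,U_2)$.

*Proof.* Player 1 gains at most $\delta\le\eta$ by deviating. Fix a deviation $y'$ of player 2. Let $y_t=(1-t)y+ty'$, and let $x_t$ maximize $\Phi_\lambda(\cdot,y_t)$. By convexity in the second argument,

$$\varphi_\lambda(y)-\delta\le\varphi_\lambda(y_t)\le(1-t)\Phi_\lambda(x_t,y)+t\,\Phi_\lambda(x_t,y'). \tag{4}$$

Using $\Phi_\lambda(x_t,y)\le\varphi_\lambda(y)$ and $\delta=t^2$ in (4) gives

$$\Phi_\lambda(x_t,y')\ge\varphi_\lambda(y)-t. \tag{5}$$

Using $|\Phi_\lambda|\le1$ in (4) gives $\Phi_\lambda(x_t,y)\ge\varphi_\lambda(y)-\delta-2t$.

By (2), the functions $\Phi_\lambda(\cdot,y)$ and $U_1(\cdot,y)$ differ by at most $\delta$. So $x_t$ maximizes $U_1(\cdot,y)$ to within $3\delta+2t\le5t$. The point $x$ does so to within $t$. By (3),

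$$\|x-x_t\|\le(\sqrt5+1)\sqrt{t/\eta}\le4\sqrt{t/\eta}=(\eta/2)^{1/\theta}.$$

Now (2) and (5) give

$$\Phi_\lambda(x,y')\ge\varphi_\lambda(y)-t-\eta/2\ge\Phi_\lambda(x,y)-\eta.$$

By (1), this says $U_2(x,y')\le U_2(x,y)+\eta$. ∎

### 3.4 Proof of Theorem 1

Here $k=1$, and $f,g$ are convex. Let $\hat y(\lambda)$ be the minimizer of $\varphi_\lambda$ on $Y$, and put $d(\lambda)=\lambda-g(\hat y(\lambda))$. Then $d(-1)<0$ and $d(1)\ge3/4$. By (2), (C2) and (C3),

$$|\lambda-\lambda'|\le\gamma\quad\Longrightarrow\quad|d(\lambda)-d(\lambda')|\le2\kappa. \tag{6}$$

We want to bisect on the sign of $d$, but evaluating $\varphi_\lambda$ is in general a nonconcave maximization. Consider the convex set

$$K_\lambda=\{y\in Y:g(y)\le\lambda\}.$$

For $y\in K_\lambda$, the second expression in (1) is concave in $x$. So by the Fact, $\varphi_\lambda$ can be evaluated on $K_\lambda$ in polynomial time. We show that this is enough to test the sign of $d$.

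To *check* a point $z$, estimate $\lambda-g(z)$ to within $\kappa/2$, and let $z$ pass if the estimate is at least $5\kappa/2$. A point with $\lambda-g(z)\ge3\kappa$ passes. A point that passes has $\lambda-g(z)\ge2\kappa$.

**Test($\lambda$).**

1. Compute a $\kappa$-minimizer $y_0$ of $g$ on $Y$. Reject unless it passes the check.
2. Using the Fact with $G=g-\lambda$ and the point $y_0$, compute a $\gamma$-minimizer $y$ of $\varphi_\lambda$ on $K_\lambda$.
3. If $y$ passes the check, accept and return $y$. Otherwise reject.

When step 2 is reached, let $\bar y$ be the exact minimizer of $\varphi_\lambda$ on $K_\lambda$. By (C1) and (C3), $|g(y)-g(\bar y)|\le\kappa$.

*Suppose the test accepts.* Then $g(\bar y)\le\lambda-\kappa$, so $\bar y$ is a local minimizer of $\varphi_\lambda$ on $Y$. Since $\varphi_\lambda$ is convex on all of $Y$, we get $\bar y=\hat y(\lambda)$. Hence

$$d(\lambda)>0,\qquad\varphi_\lambda(y)\le\min_Y\varphi_\lambda+\gamma,\qquad|g(y)-g(\hat y(\lambda))|\le\kappa. \tag{7}$$

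*Suppose $d(\lambda)\ge4\kappa$.* Then $\lambda-g(y_0)\ge3\kappa$, so $y_0$ passes. Also $\hat y(\lambda)\in K_\lambda$, so $\bar y=\hat y(\lambda)$ and $\lambda-g(y)\ge3\kappa$. Thus the test accepts.

It follows that $-1$ is rejected and $1$ is accepted. Bisect, keeping a rejected left endpoint $\lambda^-$ and an accepted right endpoint $\lambda^+$, until $\lambda^+-\lambda^-\le\gamma$. This takes $O(\log(1/\gamma))$ tests and needs no monotonicity.

At the end $d(\lambda^-)<4\kappa$, so (6) and (7) give $0<d(\lambda^+)<6\kappa$. The point $y$ returned at $\lambda^+$ therefore satisfies $|g(y)-\lambda^+|\le7\kappa\le\delta$, and it is a $\delta$-minimizer of $\varphi_{\lambda^+}$ on $Y$.

Compute a $\delta$-maximizer $x$ of the concave function $U_1(\cdot,y)$ and apply Lemma 6. The calls to the Fact are nested to depth two, so the total time is polynomial. ∎

### 3.5 Proof of Theorem 2

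Without convex factors, (1) lets us approximate $\varphi_\lambda(y)$ only when $g(y)\approx\lambda$. We use a Kelley-type lower model [K], and Brouwer's theorem to place every query at such a point.

Let $\Lambda\subset[-1,1]^k$ be a grid that is $\gamma$-dense in $\ell_\infty$, with $|\Lambda|\le(3/\gamma)^k$. Maintain a finite set $T\subset X$, initially one vertex, and define

$$\psi_\lambda(y)=\max_{x\in T}\Phi_\lambda(x,y)\le\varphi_\lambda(y).$$

This function is $\eta$-convex and can be evaluated on all of $Y$. Let $z(\lambda)$ be its minimizer and $\mu(\lambda)\in[-1,1]$ its minimum value. Each round has three steps.

**Step 1.** For each $\lambda\in\Lambda$, compute a $\gamma$-minimizer $y_\lambda$ of $\psi_\lambda$. Select $\lambda\in\Lambda$ with $\|g(y_\lambda)-\lambda\|_\infty\le4\kappa$, and put $y=y_\lambda$.

To see that this is possible, note that $\lambda\mapsto g(z(\lambda))$ is a continuous self-map of $[-1,1]^k$. It has a fixed point $\lambda^\circ$. By (C1)–(C3), a grid point $\lambda$ within $\gamma$ of $\lambda^\circ$ satisfies $\|g(y_\lambda)-\lambda\|_\infty\le\kappa+\kappa+\gamma\le3\kappa$. Estimating all these distances to within $\kappa/2$ therefore finds a suitable point.

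**Step 2.** Compute a $\kappa$-maximizer $x$ of $U_1(\cdot,y)$. Since $U_1(\cdot,y)$ and $\Phi_\lambda(\cdot,y)$ differ by at most $4\kappa$,

$$\Phi_\lambda(x,y)\ge\varphi_\lambda(y)-9\kappa.$$

**Step 3.** Estimate $e=\Phi_\lambda(x,y)-\psi_\lambda(y)$ well enough to certify either $e\le4\kappa$ or $e\ge3\kappa$. In the first case, output $(x,y)$. In the second, add $x$ to $T$ and start a new round.

*Correctness.* On output,

$$\varphi_\lambda(y)\le\psi_\lambda(y)+13\kappa\le\mu(\lambda)+14\kappa\le\min_Y\varphi_\lambda+\delta,$$

so Lemma 6 applies.

*Termination.* We claim that adding $x$ raises $\mu(\lambda)$ at the selected $\lambda$ by at least $\gamma$. If $y'$ is not close to $z(\lambda)$, then already $\psi_\lambda(y')\ge\mu(\lambda)+\gamma$ by (3). If $y'$ is close to $z(\lambda)$, recall that $y$ is too. Then (C3) gives

$$\Phi_\lambda(x,y')\ge\Phi_\lambda(x,y)-2\kappa\ge\psi_\lambda(y)+\kappa\ge\mu(\lambda)+\gamma.$$

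This proves the claim.

No value $\mu(\lambda)$ ever decreases, so there are at most $2|\Lambda|/\gamma+1$ rounds. Since $1/\gamma=(2kL/\varepsilon)^{O(1)}$, the time bound follows. ∎

## 4. Markov games

### Backward induction

Let $\varepsilon'=\varepsilon/(3H)$ and $v_{i,H+1}=0$. For $h=H,\dots,1$ and each $s$, compute an $\varepsilon'$-equilibrium $\pi_h(s)$ of the concave *stage game*

$$\big(Q_1[v_{1,h+1}],\ Q_2[v_{2,h+1}]\big).$$

Let $v_{i,h}(s)$ be a dyadic number within $\varepsilon'$ of player $i$'s payoff at $\pi_h(s)$. These numbers have magnitude $O(HL)$ and need $O(\log(HL/\varepsilon))$ bits.

The map $v\mapsto Q_i[v]$ is monotone and satisfies $Q_i[v+c\mathbf 1]=Q_i[v]+c$. By backward induction, for every unilateral deviation $\pi'$ of player $i$,

$$V^\pi_{i,h}\ge v_{i,h}-(H-h+1)\varepsilon',\qquad V^{\pi'}_{i,h}\le v_{i,h}+2(H-h+1)\varepsilon'.$$

So $\pi$ is an $\varepsilon$-MPRNE. It remains to solve the stage games for arbitrary continuation vectors $v_1,v_2$. We do not assume $v_1=-v_2$.

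### Proof of Theorem 3, parts 1 and 3

With known transitions,

$$-(Q_1[v_1]+Q_2[v_2])=\sigma_1+\sigma_2-x^\top My,\qquad M=P^\star(v_1+v_2).$$

Let $\widetilde M=(I-\mathbf 1e_1^\top)M(I-e_1\mathbf 1^\top)$. This operation annihilates matrices of the form $\xi\mathbf 1^\top+\mathbf 1\zeta^\top$, so $\operatorname{rank}\widetilde M\le\tau$. Moreover, $M-\widetilde M$ is itself of that form, so it contributes only to $f_0$ and $g_0$.

Gaussian elimination with complete pivoting writes $-\widetilde M$ as a sum of at most $\tau$ outer products. The largest entry at most doubles at each step, so the factors have entries of size $O(2^\tau HL)$.

Linear factors are convex. Thus the stage game has a rank-$(k+\tau)$ decomposition, which is convex whenever that of $\sigma_1+\sigma_2$ is. For fixed $\tau$, its regularity constant is polynomial in $m,n,H,L$. Apply Theorem 1 for part 1 and Theorem 2 for part 3. ∎

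### Proof of Corollary 4

Up to terms depending on one player only, the rewards contribute $(\alpha_1+\alpha_2)f(x)g(y)$ to $-(Q_1+Q_2)$.

In case (a), the transitions contribute only one-player terms.

In case (b), suppose $\mathcal P_{ab}=\mathcal P_a$; the other case is symmetric. The continuation term equals $\sum_ax_a\min_{\rho\in\mathcal P_a}\langle\rho,v\rangle$, which depends on $x$ alone.

In case (c), put $\omega(v)=\min_{c\in\mathbb R}\|v-c\mathbf 1\|_q$, which is computable by one-dimensional convex minimization. As in the single-agent calculation of [KLWM],

$$\min_{P\in\mathcal P}x^\top(Pv)y=x^\top(P^\star v)y-\beta\,\omega(v)\|x\|_q\|y\|_q.$$

The inequality "$\ge$" is Hölder's inequality applied to $\langle\Gamma,\,x\otimes y\otimes(v-c\mathbf 1)\rangle$. Equality holds at $\Gamma=-\beta\,\xi\otimes\zeta\otimes w$, where $\xi,\zeta,w$ have $\ell_p$ norm at most 1 and satisfy

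$$\langle\xi,x\rangle=\|x\|_q,\qquad\langle\zeta,y\rangle=\|y\|_q,\qquad w\perp\mathbf 1,\qquad\langle w,v\rangle=\omega(v).$$

Such a $w$ exists by duality for the quotient norm. So the only term of $-(Q_1+Q_2)$ that involves both players is

$$\big(\alpha_1+\alpha_2+\beta\omega(v_1)+\beta\omega(v_2)\big)\,\|x\|_q\|y\|_q.$$

In all three cases the stage game has a convex rank-1 decomposition, and Theorem 1 applies. ∎

## 5. Hardness at rank two

We use the following theorem of Mehta [M]. Given a circuit with rational constants and gates $\max$, $+$ and multiplication by a rational constant, computing a map $F:[0,1]^2\to[0,1]^2$, it is PPAD-hard to find an exact fixed point of $F$.

The idea of evaluating such a circuit by a parametrized linear program is also Mehta's. Her reduction produces a game of rank 3. We use an exact penalty on a suitably scaled simplex, which produces rank 2. In view of the claim reported in [AGMSS], I claim no priority for the statement that rank-2 bimatrix games are hard.

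**Lemma 7.** Finding an exact Nash equilibrium of a bimatrix game $(A,B)$ is PPAD-hard even if $A+B$ has at most two nonzero rows.

*Proof.* **The circuit.** Clamp the inputs of $F$ to $[0,1]$, so that $F$ maps $\mathbb R^2$ to $[0,1]^2$ and has the same fixed points. Using $\max(a,b)=b+\max(0,a-b)$, rewrite the circuit as

$$z_i(\lambda)=\max\{0,\ell_i(\lambda,z(\lambda))\}\quad(i=1,\dots,N),\qquad F(\lambda)=(z_{N-1}(\lambda),z_N(\lambda)).$$

Here $\ell_i(\lambda,z)$ is affine, involves only $\lambda$ and $z_1,\dots,z_{i-1}$, and has coefficients of polynomial bit length. Let the integer $C\ge1$ bound all coefficients and constant terms in absolute value.

For $\lambda\in[0,4]^2$ we have $z_i(\lambda)\le C\big(9+\sum_{j<i}z_j(\lambda)\big)$, and hence $z_i(\lambda)\le\bar z:=9(C+1)^N$. Define the simplex

$$Z=\Big\{z\ge0:\ \frac1{2N\bar z}\sum_{i\le N-2}z_i+\frac{z_{N-1}+z_N}4\le1\Big\}.$$

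Then $z(\lambda)\in Z$ for every $\lambda\in[0,4]^2$. Also $(z_{N-1},z_N)\in[0,4]^2$ for every $z\in Z$.

**An exact penalty.** Put $w_i=(2C+1)^{N-i}$ and $W=2\sum_iw_i$, and define

$$\nu_\lambda(z)=\max\Big\{0,\ \max_i\big(\ell_i(\lambda,z)-z_i\big)\Big\},\qquad J_\lambda(z)=\langle w,z\rangle+W\nu_\lambda(z).$$

We claim that for all $z\ge0$,

$$J_\lambda(z)\ge J_\lambda(z(\lambda))+\|z-z(\lambda)\|_1. \tag{8}$$

Write $e=z-z(\lambda)$ and $\nu=\nu_\lambda(z)$. Then

$$z_i\ge\max\{0,\ell_i(\lambda,z)\}-\nu\ge z_i(\lambda)-C\sum_{j<i}|e_j|-\nu.$$

This bounds the negative part of $e_i$, and so

$$e_i\ge|e_i|-2C\sum_{j<i}|e_j|-2\nu.$$

Multiply by $w_i$ and sum over $i$. Since $w_j-2C\sum_{i>j}w_i=1$, we get $\langle w,e\rangle\ge\|e\|_1-W\nu$. As $\nu_\lambda(z(\lambda))=0$, this is (8).

**The game.** Player 1 chooses $z\in Z$, that is, a mixture of the $N+1$ vertices of $Z$. Player 2 chooses a distribution $y$ on $\{0,1,\dots,N\}$. Let

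$$\mathcal L_\lambda(z,y)=\langle w,z\rangle+W\sum_{i=1}^Ny_i\big(\ell_i(\lambda,z)-z_i\big),$$

so that $\max_y\mathcal L_\lambda(z,y)=J_\lambda(z)$. The payoffs are

$$u_1(z,y)=-\mathcal L_{(0,0)}(z,y),\qquad u_2(z,y)=\mathcal L_{(z_{N-1},z_N)}(z,y).$$

Both are affine in each player's strategy, so they define a bimatrix game $(A,B)$ of polynomial size. Their sum vanishes when $z_{N-1}=z_N=0$, which holds at all but two vertices of $Z$. So $A+B$ has at most two nonzero rows.

Let $(z,y)$ be an equilibrium, and fix $\lambda=(z_{N-1},z_N)$. The difference $\mathcal L_\lambda(\cdot,y)-\mathcal L_{(0,0)}(\cdot,y)$ is constant, so $z$ minimizes $\mathcal L_\lambda(\cdot,y)$ on $Z$. Also $y$ maximizes $\mathcal L_\lambda(z,\cdot)$. Since $z(\lambda)\in Z$,

$$J_\lambda(z)=\mathcal L_\lambda(z,y)\le\mathcal L_\lambda(z(\lambda),y)\le J_\lambda(z(\lambda)).$$

By (8), $z=z(\lambda)$. The last two coordinates give $\lambda=F(\lambda)$. ∎

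**Rounding.** Lemma 7 also holds for $\varepsilon$-equilibria with $\varepsilon=2^{-\mathrm{poly}}$, by a standard argument. In an $\varepsilon$-equilibrium, for each row $a$, either $x_a$ or the slack $\max_{a'}(Ay)_{a'}-(Ay)_a$ is at most $\sqrt\varepsilon$. Select one such quantity for each row, and likewise for each column.

Now minimize the largest selected quantity over all $(x',y',\rho_1,\rho_2)$ with $x'\in X$, $y'\in Y$, $Ay'\le\rho_1\mathbf 1$ and $B^\top x'\le\rho_2\mathbf 1$, measuring slacks from $\rho_1$ and $\rho_2$. The optimum of this linear program lies in $[0,\sqrt\varepsilon]$, and its bit length is polynomial in the size of $(A,B)$ alone. For small enough $\varepsilon=2^{-\mathrm{poly}}$ it is therefore 0, and an optimal solution is an exact equilibrium.

### Proof of Theorem 3, part 2

It suffices to treat $k\in\{0,1,2\}$ and $\tau=2-k$. Take $(A,B)$ from Lemma 7.

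Subtracting a constant from a row of $B$ does not affect player 2's incentives. After doing this to the two special rows and rescaling, we may assume that $D=-(A+B)/2$ has entries in $[0,1]$ and at most two nonzero rows. Split it by rows as $D=D'+D''$, where $D'$ has at most $k$ nonzero rows and $D''$ has at most $2-k$.

There are two states, $s_0$ and $s_1$.

- **Step 2.** The nominal reward is zero. There is no uncertainty at $s_0$. At $s_1$, each entry is uncertain in $[-1,1]$. Under every policy, both players have value $0$ at $s_0$ and $-1$ at $s_1$. These stages have uncertainty rank 0.
- **Step 1, at either state.** Put $r=(A-B)/2$ and $\mathcal R_1=\mathcal R_2=\{E:|E_{ab}|\le D'_{ab}\}$. Let $P^\star(s_1|a,b)=D''_{ab}$.

At step 1, $\sigma_1+\sigma_2=2x^\top D'y$ has convex rank at most $k$, and the transition rank is at most $2-k$. The robust payoff matrices are

$$r-D'-D''=A\qquad\text{and}\qquad-r-D'-D''=B.$$

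So an $\varepsilon$-MPRNE yields an $\varepsilon$-equilibrium of $(A,B)$. For $k=2$ we may take $D''=0$, and the second step can be deleted. ∎

The bound of two uncertain rows is sharp. If all uncertainty in a matrix game is confined to one row $a$, then $\sigma_1+\sigma_2=x_a\,g(y)$, where $g$ is a sum of support functions and hence convex. Theorem 1 then applies, whatever the shape of the sets.

## 6. Proof of Theorem 5

Chen, Deng and Teng [CDT] proved that finding a $(1/n)$-equilibrium of a game $A,B\in[0,1]^{n\times n}$ is PPAD-hard. Given such a game, let $\varepsilon=1/(10n)$ and $M=\varepsilon^{-2}$. Give each player $M$ copies of every action, so that $N=nM=100n^3$. Write $\bar x,\bar y\in\Delta_n$ for the induced distributions on the original actions.

At every stage, both players use the set

$$\mathcal R=\{\xi\mathbf 1^\top+\mathbf 1\zeta^\top:\ \|\xi\|,\|\zeta\|\le\tfrac12\},\qquad\text{so that}\qquad\sigma_i(x,y)=\tfrac12\|x\|+\tfrac12\|y\|.$$

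This is player-decomposable. The summands are also strongly convex on the simplex. Indeed, the unit vector $x/\|x\|$ has a component of length at least $N^{-1/2}$ along $\mathbf 1$. So for $d\perp\mathbf 1$, the Hessian of the norm satisfies

$$d^\top\big(\nabla^2\|x\|\big)d=\frac{\|d\|^2-\langle d,x/\|x\|\rangle^2}{\|x\|}\ge\frac{\|d\|^2}N.$$

The rest of the game is as follows.

- **Step 2, state $s_0$.** The nominal reward is zero.
- **Step 2, state $s_1$.** The nominal reward is $x^\top ry=x_1-y_1$, where 1 is one distinguished action among the $N$.
- **Step 1, either state.** Copies of $a$ and $b$ give nominal reward $(A_{ab}-B_{ab})/2$. They lead to $s_0$ with probability $(A_{ab}+B_{ab})/2$, and otherwise to $s_1$.

Consider any $\varepsilon$-MPRNE.

At $(s_0,2)$, comparison with the uniform strategy gives $\frac12\|x\|\le\frac12N^{-1/2}+\varepsilon\le\frac32\varepsilon$. The same bound holds for $y$. So both players' values lie in $[-3\varepsilon,0]$.

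At $(s_1,2)$, the part of player 1's payoff that she controls is $x_1-\frac12\|x\|\le x_1/2$. Playing action 1 makes it $1/2$. Hence $x_1\ge1-2\varepsilon$, and likewise $y_1\ge1-2\varepsilon$. So both players' values are within $4\varepsilon$ of $-1$.

Keep the step-2 policies fixed. For every step-1 profile $(x,y)$, player 1's value is then within $4\varepsilon$ of

$$\bar x^\top\frac{A-B}2\bar y-\Big(1-\bar x^\top\frac{A+B}2\bar y\Big)-\frac{\|x\|+\|y\|}2=\bar x^\top A\bar y-1-\frac{\|x\|+\|y\|}2.$$

The same holds for player 2, with $B$ in place of $A$ on the right.

Player 1 can deviate to the uniform distribution on the copies of any action $a$. This distribution has norm $M^{-1/2}=\varepsilon$. The equilibrium condition therefore gives

$$(A\bar y)_a-\bar x^\top A\bar y\le\varepsilon+8\varepsilon+\varepsilon/2<1/n.$$

The argument for player 2 is identical. So $(\bar x,\bar y)$ is a $(1/n)$-equilibrium of $(A,B)$. ∎

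**Where the earlier proof fails.** Lemma 4.2 of [MAX] shows that a decomposable stage game has the same *equilibria* as a zero-sum game. The induction in their Appendix E.3 also needs it to have zero-sum *values*. But $V_1+V_2$ can depend on the state, and the preceding transition then turns it into a common payoff. Roch and Wang [RW] also note that the two robust values need not be opposite.

## 7. Scope

Theorem 1 assumes convex factors, which holds in all the rank-1 applications above. I do not know whether that assumption can be removed while keeping the $\log(1/\varepsilon)$ dependence. Theorem 2 does not need it. The algorithms use the ellipsoid method, and their exponents have not been optimized.
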